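# Broadcasting, Storage and Computation on Two-Dimensional Regular Grids with Exponential Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit can be broadcast through a directed acyclic graph (DAG) of noisy edges with logarithmically many vertices per layer, and no fewer will do. The known constructions of this width use random or expander wiring. We show that planar nearest-neighbor wiring is enough. Consider the two-dimensional (2D) regular grid whose edges are binary symmetric channels with small crossover probability $\delta$. We choose a two-input Boolean function at each vertex so that the source bit can be recovered at every depth $k$, while only $O(1+\log k/\log(1/\delta))$ vertices of layer $k$ are used. This matches the converse for arbitrary DAGs of indegree two up to an absolute constant. More generally, a strip of width $L$ can store and compute on $(1-\gamma)L$ bits with error probability $\delta^{\Omega(L)}$ per logical operation. A noisy one-dimensional medium can therefore have both rate close to one and lifetime exponential in its length, whereas earlier one-dimensional constructions give at best stretched-exponential bounds. For any discrete memoryless channel, we also show that relays which see only a bounded window achieve every rate below capacity over exponentially many hops. The proofs use a hierarchical simulation in which a level that cannot correct an error accepts it almost without enlarging it. Our processing functions depend on the vertex, and the translation-invariant version of the problem remains open.

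## I. Introduction

In the broadcasting problem, a source bit enters the root of a layered DAG. Every edge is a binary symmetric channel (BSC), and every vertex applies a Boolean function to the bits it receives. The question is whether the source bit can be guessed from a very deep layer. On trees, the layers must grow exponentially [3]. Makur, Mossel and Polyanskiy [2] showed that on DAGs of bounded indegree, $\Theta(\log k)$ vertices in layer $k$ are necessary and sufficient. Their constructions let each vertex consult distant parts of the previous layer.

The same authors then studied the 2D regular grid [1]. They conjectured that broadcasting is impossible when all vertices use a common function, and proved this for AND and XOR. Bresler, Guo and Polyanskiy [4] proved it for every common function at small noise. The intuition behind the conjecture is geometric: a layer is a line, and the endpoint of a corrupted interval cannot tell which side of it is correct. This raises the question of how much the geometry itself costs. The natural setting for that question is the model in which each vertex has its own function, which is mentioned but not analyzed in [1].

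We show that, at small noise, the geometry costs only a constant factor in the width. The grid is, up to this factor, as economical as any DAG of indegree two. The same method gives storage and computation at rate close to one with an error exponent linear in the width. With wider local gates, it achieves the Shannon capacity of any channel.

### A. Motivation

A strip of width $L$ in the grid is a memory made of $L$ noisy bits on a line with nearest-neighbor updates. Noise erases an entire layer with probability $e^{-O(L)}$, so no memory lasts longer than $e^{O(L)}$ steps. Memories of constant rate with unrestricted wiring go back to Taylor [5] and Kuznetsov [6]. On a line, it is already surprising that long storage is possible at all. This was shown by Tsirelson [7] with rules that vary in space and time, and by Gács [8], [9] with a single rule.

These constructions are hierarchical. Each level raises the failure probability to a fixed power and enlarges the cells by a greater factor. The resulting lifetime bounds have the form $\exp(L^\alpha)$ with $\alpha<1$, or are weaker.

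Better codes alone do not remove this loss. When a level decodes to the nearest codeword, the noise only has to carry the state halfway to a wrong codeword, and the decoder does the rest. A constant factor of the exponent is then lost at each of an unboundedly large number of levels. To reach lifetime $e^{\Omega(L)}$, the losses must be summable over the levels. Achieving this is the main technical contribution of the paper.

### B. Outline

The next subsection defines the model. Section II states the main results and compares them with earlier work. Section III constructs and analyzes one level of the hierarchy by a deterministic argument. Section IV iterates this construction and bounds the probabilities of errors. Section V proves the main theorems, and Section VI lists open problems.

### C. 2D Regular Grid Model with Vertex-Dependent Processing

We write $[n]=\{0,\dots,n-1\}$, use $|\cdot|$ for Hamming weight, and take logarithms to be natural. The grid has vertices $(k,j)$ with $0\le j\le k$. The source $X_{0,0}$ is a uniform bit, and
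$$X_{k,j}=f_{k,j}\big(X_{k-1,j-1}\oplus Z_{k,j,1},\;X_{k-1,j}\oplus Z_{k,j,2}\big),$$
where the $Z_{k,j,i}$ are independent $\mathsf{Bernoulli}(\delta)$ variables. A vertex on the boundary has only one input. The Boolean functions $f_{k,j}$ are fixed in advance.

We call $s=j-\lfloor k/2\rfloor$ the *site* of vertex $(k,j)$. In odd layers, site $s$ has parents at sites $s-1$ and $s$. In even layers, it has parents at sites $s$ and $s+1$. Layer $k$ contains the sites from $-\lfloor k/2\rfloor$ to $\lceil k/2\rceil$.

A choice of functions has *widths* $(L_k)$ if every vertex of layer $k$ whose site is not in $[L_k]$ is ignored by its children and by the decoder. Deleting these vertices leaves a planar DAG with $L_k$ vertices in layer $k$. The *strip of width $L$* consists of the sites $[L]$ from some even layer $k_0\ge 2L$ onward.

A *straight-line program* on $K$ bits is a sequence of instructions $v:=g(v,v')$. Here $v$ and $v'$ are among the $K$ bits, and $g$ is any Boolean function of two bits. We call $v$ the *destination*. The instruction is *idle* if $g(v,v')=v$.

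## II. Main Results and Discussion

### A. Broadcasting with Logarithmic Width

**Theorem 1 (Broadcasting on the 2D Regular Grid).** *There are absolute constants $\delta_0,c,C>0$ with the following property. For every $\delta\in(0,\delta_0]$, there is a choice of processing functions with widths*
$$L_k\le C\left(1+\frac{\log(k+1)}{\log(1/\delta)}\right)$$
*such that the maximum likelihood (ML) decoder recovers $X_{0,0}$ from every layer with error probability at most $\delta^c$. In infinitely many layers, the single vertex at site $0$ already achieves this error probability.*

Theorem 1 is proved in Section V-C. The construction is explicit and uses neither randomness nor expanders. The dependence on both $k$ and $\delta$ is optimal up to the constant $C$, by part 1 of Proposition 1 below.

### B. Storage and Computation on a Strip

**Theorem 2 (Exponentially Reliable Computation on a Line).** *For every $\gamma\in(0,1)$, there are $\delta_0,c,C>0$ such that the following holds for all sufficiently large $L$. There exist integers $K\ge(1-\gamma)L$ and $\tau\le L^C$, an encoder $\mathsf E:\{0,1\}^K\to\{0,1\}^L$, and a decoder $\mathsf D:\{0,1\}^L\to\{0,1\}^K$. For every straight-line program $\Pi$ with $T$ instructions on $K$ bits, there is a choice of processing functions on $T\tau$ layers of the strip of width $L$ such that, for every input $x$ and every $\delta\le\delta_0$, the last layer $Y$ of the strip started from $\mathsf E(x)$ satisfies*
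$$\mathbb P\big(\mathsf D(Y)\ne\Pi(x)\big)\le T\,\delta^{cL}.$$

Theorem 2 is proved in Section V-B. The encoder and decoder are noiseless, as usual in coding theory, and do not depend on $\Pi$. Everything between them is noisy. Taking all instructions to be idle gives a memory whose gates are periodic in time. It holds $(1-\gamma)L$ bits for at least $\delta^{-cL/2}$ layers with error probability $O(\delta^{cL/2})$.

The next proposition shows that the exponents in Theorems 1 and 2 have the right order.

**Proposition 1 (Converse Bounds).**

1. *[2, Proposition 3] On any layered DAG of indegree two, and for any processing functions, broadcasting is impossible if $L_k\le\log k/(2\log(1/(2\delta)))$ for all large $k$.*
2. *After $n$ layers of a strip of width $L$, any decoder that distinguishes two equally likely inputs errs with probability at least $\frac12\big(1-(1-(2\delta)^{2L})^n\big)$.*

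Part 2 follows by the argument used for part 1. A BSC outputs a fresh uniform bit with probability $2\delta$. If all of the at most $2L$ edges entering some layer do so, the output is independent of the input.

### C. Local Relays Achieve Capacity

The restriction to small noise comes from having two-input gates. To remove it, fix a discrete memoryless channel and consider a cascade of hops. In each hop, a word of length $L$ is sent through $L$ independent uses of the channel, and a relay maps the received word to the next transmitted word. The relay has *window $D$* if the symbol it sends at site $s$ depends only on the symbols it received at sites $s-D,\dots,s+D$.

**Theorem 3 (Capacity with Local Relays).** *For every discrete memoryless channel and every positive rate $\rho$ below its capacity in bits, there are $D,c,C>0$ such that the following holds for all sufficiently large $L$. For some $K\ge\rho L$ and $\tau\le L^C$, every straight-line program with $T$ instructions on $K$ bits can be executed, in the sense of Theorem 2, by $T\tau$ hops with relays of window $D$. The error probability is at most $Te^{-cL}$.*

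Theorem 3 is also proved in Section V-B. In particular, a cascade of $e^{\Omega(L)}$ hops with relays of bounded window has the same capacity as a single hop.

### D. Main Idea of the Proofs

At each level of the hierarchy, the data bits stay in place and are accompanied by a short linear sketch. Three rules govern their repair.

1. Each data bit is repaired by a separate computation that starts from scratch. A failed computation can therefore damage only one data bit.
2. The decoder corrects only a very small number $r$ of errors. If there are more, it accepts the data as it stands and recomputes the sketch. Those errors are left for a higher level.
3. The code distance is much larger than $r$. Hence each miscorrection of $r$ bits requires many more than $r$ faults.

As a result, a small number of faults does no damage, while $F$ faults damage at most $(1+O(1/a))F$ bits. The parameter $a$ doubles from one level to the next. The hierarchy thus makes errors very rare while losing only a bounded factor in their cost per bit. A single code of linear distance at the top then gives the linear exponent.

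### E. Related Results in the Literature

The framework of machines simulating more reliable machines is due to Tsirelson [7] and Gács [8], [9]. See [10] for a recent treatment of Tsirelson's automaton. Given their work, it is to be expected that vertex-dependent functions allow broadcasting on the grid in some form. What is new here is the optimal order. We know of no earlier one-dimensional construction with a proved lifetime $e^{\Omega(L)}$, even for one bit and with rules that vary in space and time. Gács's automata are stronger than ours in another respect, since they use one rule everywhere.

The use of growing blocks to keep the total redundancy bounded appears in [9] and [11]. Gidney and Bergamaschi [12] use it to build a quantum memory of constant rate on a line, with noiseless classical control and error rate $\exp(-\exp(\Omega(\log^{1/3}L)))$. Codes with geometrically local checks on a line cannot have both constant rate and growing distance [13]. Our codes avoid this bound because their checks are nonlocal and are evaluated slowly.

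Niesen, Fragouli and Tuninetti [14] showed that relays which process separate blocks of fixed length achieve only the zero-error capacity over long cascades. Theorem 3 shows that overlapping windows of fixed length behave very differently.

Finally, our sketch is decoded by Massey's threshold decoding with orthogonal checks [15], and the top code in Theorems 2 and 3 is an expander code of Sipser and Spielman [16].

## III. Analysis of One Level of the Hierarchy

### A. Machines and the Simulation Statement

**Definition 1 (Machines and Executions).** A *machine of size $m$* is a finite or infinite row of cells $i=0,1,\dots$. Each cell holds $m$ *memory* bits and one further bit, its *port*. In each step, every cell executes an instruction of one of two kinds.

- A *local instruction* is $v:=g(v,v')$, where $v$ and $v'$ are bits of the cell.
- A *transfer* overwrites the port of the cell with the port of an adjacent cell, called the *sender*. The sender must be idle and have only one receiver in that step.

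A *program* fixes all instructions in advance. A pair $(i,t)$ of a cell and a step is a *box*. Given numbers $W(i,t)\ge0$, called *charges*, a *$W$-execution* of the program is a sequence of states with the following property. Each step consists of some bit flips, then the instructions, then some more bit flips, and at most $W(i,t)$ flips occur in cell $i$ during step $t$.

A group of $n$ consecutive cells can execute an instruction $v:=g(v,v')$ on any two of its memory bits in $n+1$ steps. It copies $v'$ to a port, transfers it to the cell of $v$, and applies $g$. Only $v$ and ports are written. The group can therefore run any straight-line program.

A *task* is such a program that clears some scratch bits, computes a function in them, and finally copies the result to its *target*. A task is *clean* if no flip occurs in the group while it runs. A clean task writes the correct value. Any task, clean or not, writes only to its target, the scratch bits and the ports.

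We will divide the memory outside the scratch bits into *items*, so that each target is one item. An item receives one *strike* for each flip inside it, and one for each unclean task that targets it. Suppose that tasks run one after another and that every nonzero charge is at least $a$. Then boxes of total charge $F$ contain at most $F$ flips and spoil at most $F/a$ tasks, so they cause
$$\text{at most }(1+1/a)F\text{ strikes.}\tag{1}$$

**Proposition 2 (Simulation with Summable Loss).** *There is an absolute constant $a_*$ such that the following holds for every integer $a\ge a_*$ and $m=2^a$. Divide a machine of size $m$, the lower machine, into blocks of $Q=m+a^{16}$ consecutive cells. Every program for a machine of size $m^2$, the upper machine, can be compiled into a lower program. Block $i$ represents upper cell $i$, and a cycle of fixed length at most $m^7$ represents one upper step. Two blocks interact only when there is a transfer between the corresponding upper cells.*

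*Consider a $W$-execution of the compiled program in which every nonzero charge is at least $a$. Let $F(i,t)$ be the total charge of block $i$ in cycle $t$, and put*
$$W'(i,t)=\Big(1+\frac6a\Big)F(i,t)\,\mathbb 1\{F(i,t)>a^3\}.\tag{2}$$
*Then the upper program has a $W'$-execution with the following properties.*

1. *There is a fixed linear encoding of upper cell states into the memory of a block. If block $i$ starts with the encoding of a state, then upper cell $i$ starts in that state.*
2. *If $F(i,t)=0$, then after step $t$ the memory of upper cell $i$ equals the memory of the first $m$ cells of block $i$.*

No assumption is made about the initial state of a block. The rest of this section proves the proposition. We fix
$$\theta=a^3,\qquad r=3a^4,\qquad q=4ar,\qquad R=3q+1,$$
and take $a$ large enough for the numerical inequalities below.

### B. Sketches

Index the bits of a word $x\in\{0,1\}^{m^2}$ by the positions $p=(p_1,p_2)\in[m]^2$. For $\sigma\in[R]$ and $\nu\in[Rm]$, consider the *line* $\{p:p_2+\sigma p_1=\nu\}$. Let $Hx\in\{0,1\}^{R^2m}$ list the parities of $x$ on all lines. Each position lies on $R$ lines, and two positions share at most one line.

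**Lemma 1 (Sketch).**

1. *If $Hy=Hz$ and $|y\oplus z|\le R$, then $y=z$.*
2. *If $|e|\le r$, then $e_p=1$ if and only if more than $r$ lines through $p$ have odd parity in $e$.*

*Proof.* If $1\le|e|\le R$ and $e_p=1$, then at least $R-|e|+1\ge1$ lines through $p$ meet the support of $e$ only at $p$. This proves part 1. If also $|e|\le r$, there are at least $R-r+1>r$ such lines. If $e_p=0$, then at most $|e|$ lines through $p$ meet the support. ∎

### C. The Compiled Program

The first $m$ cells of a block hold the *data* $x\in\{0,1\}^{m^2}$. The remaining cells hold scratch bits and two *banks*. A bank consists of $R$ *sketches*, which are strings of length $R^2m$, and $R$ *votes*, which are single bits. The items are the data bits, the sketches and the votes.

For a bank $B$, let $\operatorname{maj}(B)$ be the majority of its votes. Define
$$\operatorname{Dec}(x,B)=\begin{cases}y,&\text{if }|x\oplus y|\le r\text{ and more than }2R/3\text{ sketches of }B\text{ equal }Hy,\\ x,&\text{if there is no such }y.\end{cases}$$
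The word $y$ is unique by Lemma 1. In all cases, $\operatorname{Dec}(x,B)$ is within distance $r$ of $x$.

Here is how a task computes $\operatorname{Dec}$. It first looks for a value $P$ held by more than $2R/3$ sketches and forms $Hx\oplus P$. It then generates a candidate error $e$, one position at a time, by the rule in part 2 of Lemma 1. Meanwhile it accumulates $|e|$ and $He$, and at the end it checks that $|e|\le r$ and $He=Hx\oplus P$. A second pass yields any required bits of $\operatorname{Dec}(x,B)$, or its sketch. This takes $O(R^2m)$ scratch bits and at most $m^3$ instructions. The banks and scratch bits occupy $O(a^{15}m)$ bits, so they fit in the last $a^{16}$ cells.

The block works in *rounds*. In each round one bank is *old* and the other is *new*, and the roles are exchanged afterwards. A round with upper instruction $I$ has three phases. Every task evaluates the expressions below afresh.

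1. Let $(y,b)$ be the result of applying $I$ to the state with memory $\operatorname{Dec}(x,\text{old})$ and port $\operatorname{maj}(\text{old})$. In this phase a transfer is treated as idle. One task per sketch writes $Hy$ to the new bank, and one task per vote writes $b$.
2. If $I$ is a transfer, then for each $n\in[R]$ a task copies vote $n$ of the sender's old bank to vote $n$ of the new bank. Otherwise the block waits, and lends its ports if it is a sender.
3. For each position $p$, a *repair* task writes $\operatorname{Dec}(x,\text{new})_p$ to $x_p$.

We pad the phases so that they are simultaneous in all blocks. A task of phase 2 runs on two blocks, and we count it as a strike only if a flip occurs in the receiving block. Thus (1) holds for each block separately. Flips in the sender can corrupt the received votes, but no other item of the receiver.

A *cycle* with instruction $I$ consists of $r$ idle rounds, one round with instruction $I$, and $r+1$ idle rounds. It has $O(a^4m^6)$ steps, which is at most $m^7$.

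Between rounds, we say that the block is *exact with state $(y,b)$* if $x=y$ and, in the bank about to be read, all sketches equal $Hy$ and all votes equal $b$. The encoding in Proposition 2 is the exact state with all other memory bits zero.

### D. The Effect of Strikes

A round is *calm* if it is idle and contains no strike.

**Lemma 2 (Calm Rounds).** *After a calm round the block is exact, whatever its state before.*

*Proof.* During phase 1, the data and the old bank do not change. So all new sketches equal $Hy$ for the same $y=\operatorname{Dec}(x,\text{old})$, and all new votes agree. In phase 3, $x$ starts within distance $r$ of $y$ and only moves toward it. Every repair therefore decodes to $y$, and $x=y$ at the end. ∎

**Lemma 3 (Few Strikes).** *Start from an exact block with state $(y,b)$. Consider consecutive rounds that contain fewer than $r$ strikes in total, and of which at most one has a non-idle instruction.*

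1. *If the last round is calm, the block ends exact. If the instruction is local, the final state is the result of applying it to $(y,b)$. If it is a transfer, the final memory is $y$, and the final port is $b'$ provided that at least $3R/4$ tasks of phase 2 deliver $b'$.*
2. *If all rounds are idle, then in each round fewer than $r$ votes of the old bank ever differ from $b$.*

*Proof.* Suppose first that there is no transfer. Let the *ideal state* $(y^*,b^*)$ be $(y,b)$ until phase 3 of the non-idle round, and the result of the instruction from then on. We show by induction over the tasks that:

- in the bank being read, every sketch equals $Hy^*$ and every vote equals $b^*$, except for struck items;
- $x$ agrees with $y^*$, except at struck positions and at the destination of the instruction.

These statements imply $|x\oplus y^*|\le r$. Since $r<R/3$, every clean task then decodes $y^*$ and finds the majority $b^*$. So it writes the ideal value, which continues the induction. This proves part 2 and, with Lemma 2, the local case of part 1.

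If the instruction is a transfer, the same induction applies to the data and sketches, since they do not depend on the votes. If at least $3R/4$ tasks deliver $b'$, then more than $3R/4-r>R/2$ votes of that bank equal $b'$ while it is read. In every later bank, only struck votes differ from $b'$. ∎

The next lemma is the key estimate. It places no bound on the number of strikes.

**Lemma 4 (Many Strikes).** *Start from an exact block with memory $y$. After any sequence of rounds that contains $U$ strikes and $J$ non-idle instructions,*
$$|x\oplus y|\le(1+1/a)U+J.$$

*Proof.* Each time a bank is rewritten, we regard it as a different bank. A bank written in one round is decoded during phase 3 of that round and phase 1 of the next. Its *life* runs from the start of the former round to the end of phase 1 of the latter. The life of the initial bank starts at the exact state. Let $U_B$ count the strikes on all items during the life of bank $B$. Each strike falls in at most two lives, so $\sum_BU_B\le2U$.

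A *decoding* is the value of $\operatorname{Dec}$ computed by a clean task. It is *nontrivial* if it differs from the current $x$.

*Claim.* Suppose that a decoding from $B$ is nontrivial and equals $z$. Then, as long as at most $q$ further strikes occur, every later decoding from $B$ equals $z$ or the current $x$.

Indeed, more than $2R/3-q>R/3$ sketches of $B$ still equal $Hz$, so no other value is held by more than $2R/3$ of them. By induction, clean repairs never increase $|x\oplus z|$, so this distance stays at most $r+q$. A later nontrivial decoding $z'$ therefore satisfies $Hz'=Hz$ and $|z'\oplus z|\le2r+q\le R$. Lemma 1 gives $z'=z$, which proves the claim.

We now construct a set $S$ of positions. It contains all struck positions and all memory destinations of non-idle instructions. In addition, consider each bank with $U_B>q$. Group its decodings by the value of $\lfloor n/q\rfloor$, where $n$ is the number of earlier strikes in its life. There are at most $1+U_B/q\le2U_B/q$ groups. In each group that has a nontrivial decoding, take the first one, and add to $S$ the at most $r$ positions where it differs from the current $x$. Then
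$$|S|\le U+J+\frac{2r}{q}\sum_BU_B\le U+J+\frac{4r}{q}U=(1+1/a)U+J.$$

Call a word *good* if it agrees with $y$ outside $S$. We show by induction over time that $x$ and all decodings are good. The data changes only by strikes and by clean repairs, and a clean repair copies a bit of a decoding. So it suffices to show that a nontrivial decoding from a bank $B$ is good, given that $x$ and all earlier decodings are good.

**Case 1: $U_B>q$.** The first nontrivial decoding in a group differs from $x$ only inside $S$, so it is good. By the claim, every other nontrivial decoding in the group is the same word.

**Case 2: $U_B\le q$.** By the claim, it suffices to consider the first nontrivial decoding $z$ from $B$. More than $2R/3>q$ sketches equal $Hz$. So one of them was written by a clean task and has not been struck since. It equals $Hz'$, where $z'$ is an earlier decoding, possibly altered at the destination of an instruction. Hence $z'$ is good, and it was within distance $r+1$ of $x$ when the sketch was written. For the initial bank, the same holds with $z'=y$.

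Since that time, $x$ has changed only by strikes, because all earlier decodings from $B$ were trivial. Thus $|z\oplus z'|\le2r+1+q\le R$. Lemma 1 gives $z=z'$, so $z$ is good. ∎

### E. Proof of Proposition 2

Call cycle $t$ of block $i$ *quiet* if $F(i,t)\le\theta$, and *loud* otherwise. A quiet cycle has at most $2\theta<r$ strikes, so one of its first $r$ rounds is calm. The end of the first calm round is the *checkpoint* of the cycle. By Lemma 2, the block is then exact, with a state that we call $Z(i,t)$. If the block starts with an encoding, we treat time $0$ as the checkpoint of an additional quiet, idle cycle $t=-1$ with zero charge.

We define the upper execution as follows.

- In a quiet step $t$, cell $i$ starts in the state $Z(i,t)$ and suffers no flips.
- In a loud step, the cell first sets its port. If it sends to a cell $i'$ whose cycles $t$ and $t+1$ are both quiet, the port is set to the port of $Z(i',t+1)$. Otherwise it is set to $0$. The instruction is executed, and the cell is then restored to the state it had at the start of the step. All this takes at most three flips. The step can therefore end with any number of *spare* flips up to $\lfloor W'(i,t)\rfloor-3\ge W'(i,t)-4$.

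A cell starts in the state of its first checkpoint, or arbitrarily if it has none. No spare flips are used before its first checkpoint or after its last.

It remains to join consecutive checkpoints. Let them lie in cycles $t<t'$ of block $i$. Let $n=t'-t-1$ be the number of loud cycles between them, and let $F$ be the total charge of these loud cycles. Let $Z^+$ be the state of upper cell $i$ after step $t$, and let $\Delta$ be its Hamming distance from $Z(i,t')$. We must show that $\Delta=0$ if $n=0$, and that the spare flips cover $\Delta$ otherwise. For the latter, it suffices that
$$\Delta+4n\le(1+6/a)F.\tag{3}$$
By (1), the number of strikes between the two checkpoints satisfies
$$U\le(1+1/a)(F+2\theta).\tag{4}$$

**Case 1: $n=0$.** Here $U\le4\theta<r$, so Lemma 3 applies. It gives $\Delta=0$ if the instruction is local. For a transfer, it shows that the memories agree, and we check the port.

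If the sender's cycle $t$ is loud, the ports agree by our choice above. If it is quiet, let $b'$ be the port at the sender's checkpoint. The sender is idle, so by part 2 of Lemma 3, fewer than $r$ of the votes read from it differ from $b'$. At most $2\theta$ tasks of phase 2 meet a flip in either block. So at least $R-r-2\theta\ge3R/4$ of them deliver $b'$, and Lemma 3 shows that $Z(i,t')$ has port $b'$.

**Case 2: $n\ge1$ and $F\le a^4$.** By (4), $U<r$. Hence every stretch of $r$ idle rounds between the checkpoints contains a calm round. The interval therefore splits into pieces to which Lemma 3 applies, and the memory changes only at the destinations of the $n+1$ instructions. Including the port, $\Delta\le n+2$. Since $F>n\theta\ge7n$, (3) holds.

**Case 3: $F>a^4$.** Now $2\theta\le2F/a$ and $1\le n\le F/\theta$. Apply Lemma 4 with $J\le n+1$, and allow one more bit for step $t$ and one for the port. With (4), this gives
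$$\Delta+4n\le\Big(1+\frac1a\Big)^2\Big(1+\frac2a\Big)F+5n+3\le\Big(1+\frac5a\Big)F+\frac{8F}{a^3}\le\Big(1+\frac6a\Big)F.$$

This constructs the $W'$-execution. Property 1 holds by the convention for $t=-1$. If $F(i,t)=0$, then cycle $t$ is quiet and its last round is calm. By Lemma 3, the data at the end of the cycle is the memory of $Z^+$, which is property 2. ∎

## IV. Exponential Moment Analysis of the Hierarchy

### A. Iterating the Simulation

**Definition 2 (Substrate).** Let $a_0\ge a_*$, $m_0=2^{a_0}$ and $\lambda\ge200/a_0$. A *substrate* with parameters $(a_0,\lambda)$ is a noisy system that runs any program for the machine of size $m_0$, using $w_0$ sites per cell and $\tau_0$ layers per step. It must produce a $W_0$-execution in which the charges are independent, take values in $\{0,2m_0\}$, and satisfy $\mathbb P(W_0(i,t)>0)\le e^{-6\lambda m_0}$.

Given a substrate, put $a_\ell=2^\ell a_0$ and $m_\ell=2^{a_\ell}$, so that $m_{\ell+1}=m_\ell^2$. Applying Proposition 2 repeatedly gives a machine of size $m_\ell$ at each *level* $\ell$, with charges $W_\ell$ defined by (2). The proposition applies at each level because nonzero charges at level $\ell+1$ exceed $a_\ell^3\ge a_{\ell+1}$.

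A step at level $\ell$ takes at most $\tau_0m_\ell^7$ layers. For any $\gamma>0$ and all large enough $a_0$, the number $w_\ell$ of sites in a cell at level $\ell$ satisfies
$$\frac{w_0}{m_0}\le\frac{w_\ell}{m_\ell}=\frac{w_0}{m_0}\prod_{i<\ell}\big(1+a_i^{16}2^{-a_i}\big)\le(1+\gamma)\frac{w_0}{m_0}.\tag{5}$$

The charge of a box depends only on the level-$0$ charges inside it. So the charges at any one level are independent.

**Lemma 5 (Tail Bounds).** *Let $F$ be the total charge of at most $m_\ell^{20}$ boxes at level $\ell$. Then, for every $f\ge0$,*
$$\mathbb P(F\ge f)\le2e^{-\lambda f}\qquad\text{and}\qquad\mathbb P(F>0)\le e^{-\lambda a_\ell^2/10}.$$

*Proof.* Define
$$\lambda_0=2\lambda,\qquad\lambda_{\ell+1}=\lambda_\ell\,\frac{1-1/a_\ell}{1+6/a_\ell},\qquad\kappa_\ell=e^{-\lambda a_\ell^2/5}.$$
Then $\lambda_\ell\ge2\lambda(1-14/a_0)\ge\lambda$ for all $\ell$. Since $\lambda a_\ell\ge200$, we also have $m_\ell^{20}\kappa_\ell\le e^{-\lambda a_\ell^2/10}\le\frac12$. We prove by induction that every box satisfies
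$$\mathbb E\,e^{\lambda_\ell W_\ell}\le1+\kappa_\ell.\tag{6}$$

At level $0$, the left side is at most $1+e^{-2\lambda m_0}\le1+\kappa_0$. Suppose that (6) holds at level $\ell$. By independence, any $F$ as in the statement satisfies
$$\mathbb E\,e^{\lambda_\ell F}\le\exp(m_\ell^{20}\kappa_\ell)\le2.\tag{7}$$
A box at level $\ell+1$ contains at most $m_\ell^9$ boxes of level $\ell$. If $F$ is their total charge, then (2) and (7) give
$$\mathbb E\,e^{\lambda_{\ell+1}W_{\ell+1}}\le1+\mathbb E\Big[e^{(1-1/a_\ell)\lambda_\ell F}\,\mathbb 1\{F>a_\ell^3\}\Big]\le1+2e^{-\lambda a_\ell^2}\le1+\kappa_{\ell+1}.$$
This proves (6).

The first bound of the lemma follows from (7) and Markov's inequality. Nonzero charges are at least $a_\ell$, so (6) gives $\mathbb P(W_\ell>0)\le\kappa_\ell/(e^{\lambda a_\ell}-1)\le\kappa_\ell$. A union bound gives the second bound. ∎

### B. Two Substrates

**Lemma 6 (The Grid).** *For every $a_0\ge a_*$ there is $\delta_0>0$ such that, for $\delta\le\delta_0$, a strip of the grid is a substrate with $w_0=m_0+1$, $\tau_0=12m_0+2$ and $\lambda=\log(1/\delta)/(12m_0)$.*

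*Proof.* Store a cell on $m_0+1$ consecutive sites, with the memory first. Call two consecutive layers a *tick*. In one tick, a site can be replaced by any function of itself and one neighbor while the other sites of its cell are copied. Two adjacent bits can be swapped in three ticks using XOR.

To execute an instruction, use $3m_0$ ticks of swaps to make its two operands adjacent. For a transfer, the two cells move their ports to their common boundary. Execute the instruction in one tick, and undo the swaps in $3m_0$ ticks.

Give a box charge $2m_0$ if noise flips an edge entering one of its vertices, and charge $0$ otherwise. A box of charge $0$ behaves correctly. Any behavior of a charged box is accounted for by one flip of its port before the instruction and at most $m_0+1$ flips after it. The charges are independent. Each is nonzero with probability at most $2w_0\tau_0\delta$, which is at most $\sqrt\delta=e^{-6\lambda m_0}$ for small $\delta$. Finally, $\lambda a_0\ge200$ for small $\delta$. ∎

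**Lemma 7 (Local Relays).** *Fix a discrete memoryless channel and a positive rate $\rho'$ below its capacity. There is $\lambda>0$ such that, for all large $a_0$, a cascade with relays of window $2w_0$ is a substrate with $w_0=\lceil m_0/\rho'\rceil$ and $\tau_0=1$.*

*Proof.* The reliability function is positive below capacity [17, Section 5.6]. So there is $E>0$ such that, for all large $m_0$, some code of length $w_0$ has $2^{m_0+1}$ codewords and maximal error probability at most $e^{-Ew_0}$. Represent the state of a cell by a codeword. The relay decodes the cell, and its sender if there is one, applies the instruction, and encodes the result.

A decoding error amounts to at most $m_0+1$ flips before the instruction. Given the earlier hops, the decoding errors of different cells are independent, and each has probability at most $e^{-Ew_0}$. On an enlarged probability space, their indicators are therefore dominated by independent $\mathsf{Bernoulli}(e^{-Ew_0})$ variables. We use these variables to define the charges, and take $\lambda=E/(6\rho')$. Then $\lambda a_0\ge200$ for large $a_0$. ∎

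## V. Proofs of the Main Theorems

### A. The Top Code

We use the following consequence of the existence of expanders and the analysis of sequential decoding in [16].

**Lemma 8 (Expander Codes [16]).** *For every $\gamma>0$, there are $d\in\mathbb N$ and $\beta>0$ such that the following holds for all large $N$. There is a binary matrix $G$ with $N$ columns, at most $\gamma N$ rows, and $d$ ones in each column, with this property. Start from $Ge$, where $|e|\le\beta N$. As long as adding some column of $G$ lowers the weight of the current vector, add any such column. Then the process ends at zero, and column $p$ is added an odd number of times if and only if $e_p=1$.*

The process makes at most $\gamma N$ additions, so $\gamma N$ sweeps through the columns complete it. It only has to store the current vector. Consequently, given a word within distance $\beta N$ of $\ker G$, a task can compute any three bits of the nearest codeword with $O_\gamma(N^2)$ instructions and $\gamma N+O(\log N)$ scratch bits.

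### B. Proofs of Theorems 2 and 3

Fix $\gamma\in(0,1/10)$ and a substrate with $a_0$ large in terms of $\gamma$. Put $\rho_0=m_0/w_0$ and let $L$ be large.

**Layout.** Let $\ell$ be the largest level with $w_\ell\le\gamma L$. By (5), the $\lfloor L/w_\ell\rfloor$ cells of this level hold at least $(1-2\gamma)\rho_0L$ memory bits. Let $N=\lfloor(1-6\gamma)\rho_0L\rfloor$, and take $G$ from Lemma 8. Its kernel has dimension $K\ge(1-\gamma)N\ge(1-8\gamma)\rho_0L$.

Choose $K$ information positions of this code, and call the others check positions. We store one copy of the information bits, two banks of check bits, and the scratch bits. This takes at most $(1+4\gamma)N\le(1-2\gamma)\rho_0L$ bits, so it fits. Each stored bit outside the scratch is one item.

**Rounds.** A round with instruction $v:=g(v,v')$ has two phases. Let $c^{v}$ be the codeword whose only nonzero information bit is $v$.

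1. For each check position $p$, a task decodes the information bits and the old bank to a codeword $y$. It writes $y_p\oplus\big(y_v\oplus g(y_v,y_{v'})\big)c^v_p$ to position $p$ of the new bank.
2. For each information position $p$, a task decodes the information bits and the new bank, and writes bit $p$ of the result to position $p$.

The banks then exchange roles. We follow each instruction of $\Pi$ with an idle round, which restores the roles, so there are $2T$ rounds. The encoder $\mathsf E$ writes the codeword of $x$ at level $\ell$ and applies the encodings of Proposition 2 down to level $0$.

By the maximality of $\ell$ and (5), we have $\rho_0L\le(1+\gamma)m_\ell^2/\gamma\le m_\ell^3$. So $N\le m_\ell^3$ and there are at most $m_\ell^2$ cells. A round therefore consists of $O_\gamma(m_\ell^{13})$ boxes, which is at most $m_\ell^{20}$. Since $m_\ell\le\rho_0L$, it takes at most $L^{O(1)}$ layers.

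**Correctness.** Suppose that every round has total charge less than $\beta N/5$. By (1), every round has fewer than $2\beta N/5$ strikes.

We claim that the word being decoded differs from the ideal codeword only at the destination of the current instruction and at positions struck in the current or previous round. These are at most $\beta N$ positions. So, if the claim has held so far, every clean task writes its ideal value. Since every information bit and every bit of the new bank is rewritten in each round, the claim follows by induction.

The decoder $\mathsf D$ takes the final level-$0$ state and simulates one more idle round without noise. In this extended run, the added boxes have charge zero at every level, and all earlier charges are unchanged. At the end, the information bits at level $\ell$ equal $\Pi(x)$. By property 2 of Proposition 2, applied at each level, they equal fixed bits of the level-$0$ state, and the decoder outputs these. Lemma 5 now gives
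$$\mathbb P(\text{error})\le4T\,e^{-\lambda\beta N/5}.\tag{8}$$

**Conclusion.** For Theorem 2, use Lemma 6. Then $\rho_0=m_0/(m_0+1)$, and $\lambda$ is a fixed multiple of $\log(1/\delta)$. So (8) is at most $T\delta^{cL}$ for large $L$. The rate is at least $1-9\gamma$, and we rename $\gamma$.

For Theorem 3, use Lemma 7 with $\rho'$ strictly between $\rho$ and the capacity. Take $\gamma$ small and $a_0$ large, so that $(1-8\gamma)\rho_0\ge\rho$. The receiver obtains the final level-$0$ state by applying the last relay map itself. Then (8) is at most $Te^{-cL}$ for large $L$. ∎

### C. Proof of Theorem 1

Fix an absolute constant $a_0\ge a_*$ large enough that $w_\ell\le2m_\ell$ for all $\ell$, and use the substrate of Lemma 6. Take $\delta_0$ small enough that $\lambda\ge256$.

**Stages.** For $h\ge0$, let $N_h=2^hm_0$, and let $\ell$ be the level with $m_\ell\le N_h<m_\ell^2$. Stage $h$ stores a repetition code $x\in\{0,1\}^{N_h}$ in the first $N_h/m_\ell$ cells of level $\ell$, and uses one more cell for scratch. It occupies at most $4N_h$ sites. A round of the stage consists of the tasks
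$$x_p:=\mathbb 1\{|x|>N_h/2\},\qquad p\in[N_h].$$
The stage lasts $T_h=\lceil e^{\lambda N_h/16}\rceil$ rounds.

Suppose that the stage starts with all bits equal to $b$, and that every round has total charge less than $N_h/8$. Then each round has fewer than $N_h/4$ strikes. By induction, the wrong bits are always among those struck in the current or previous round, so they are always a minority. By Lemma 5, the condition on the charges fails with probability at most
$$2T_he^{-\lambda N_h/8}\le4e^{-\lambda N_h/16}.$$

**Handovers.** Between stages $h$ and $h+1$, we activate the additional sites and run a short program at the level $\ell$ of stage $h$. It first sets $x_0$ to the majority of $x$.

- If stage $h+1$ has the same level, the program copies $x_0$ to all $N_{h+1}$ positions.
- Otherwise $N_{h+1}=m_\ell^2$. The program writes into the first block the encoding of the upper state with memory $(x_0,\dots,x_0)$ and port $0$. By linearity, each bit of this encoding is $0$ or $x_0$. From then on, level $\ell$ runs the compiled program of level $\ell+1$.

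A handover involves at most $m_\ell^{20}$ boxes, and it is correct if their total charge is zero. By Lemma 5, it fails with probability at most $e^{-\lambda a_\ell^2/10}$. There are $a_\ell$ stages at level $\ell$.

To begin, we copy the source bit along site $0$ up to layer $8m_0$. This fails with probability at most $8m_0\delta$. We then start level $0$ and copy $x_0$ to all $N_0$ positions.

**Inactive sites.** Formally, each machine has infinitely many cells. Inactive cells at the top level are idle and take part in no transfer. We give every inactive level-$0$ box the state $0$ and the charge $2m_0$, which is consistent with any program. Newly activated vertices are set to $0$ in the layer before their first step.

The active region is always a union of cells of the top level, and it changes only between steps of that level. So no active vertex reads an inactive one. Every box to which we apply Lemma 5 is entirely active, so its charge has the distribution analyzed there. Proposition 2 assumes nothing about the initial state of a newly activated cell.

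**Width.** Before the end of stage $0$, the width is at most $4m_0$. During stage $h+1$ and the handover into it, the layer index satisfies $k\ge T_h\ge e^{\lambda N_h/16}$. Hence
$$L_k\le8N_h\le\frac{128\log k}{\lambda}=\frac{1536\,m_0\log k}{\log(1/\delta)}.$$
Since $\lambda\ge256$, this is at most $k/2$, so all these sites exist in the grid.

**Decoding.** Consider the last layer of any stage, whose level is $\ell$, and suppose that none of the failures above has occurred. If the last round has total charge zero, then $x_0$ equals the source bit at level $\ell$.

Suppose also that, for each $i<\ell$, the level-$i$ boxes inside the last box of cell $0$ at level $i+1$ have total charge zero. Then property 2 of Proposition 2 shows that $x_0$ equals the value of the vertex at site $0$. By Lemma 5 and a union bound, this vertex differs from the source bit with probability at most
$$8m_0\delta+\sum_{h\ge0}4e^{-\lambda N_h/16}+\sum_{i\ge0}(a_i+2)\,e^{-\lambda a_i^2/10}\;\le\;8m_0\delta+e^{-\lambda}.$$
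This is at most $\delta^c$ with $c=1/(24m_0)$, once $\delta_0$ is small enough.

The layers form a Markov chain, so the ML error probability is non-decreasing in $k$. Since there are infinitely many stages, it is at most $\delta^c$ in every layer. ∎

## VI. Conclusion

We showed that the 2D regular grid with vertex-dependent processing functions broadcasts a bit with the least possible width, up to an absolute constant. We also showed that a noisy line can store and compute at rate close to one, or close to capacity, with an error exponent linear in its length. At small noise, the impossibility results for the grid are thus due to the requirement of a common function, since the geometry alone costs only a constant factor. The following questions remain open.

1. Our gates depend on both position and time. Is there a single finite-alphabet rule on a ring of $L$ cells that remembers a bit for time $e^{\Omega(L)}$ under positive noise? The schedule of tasks would itself have to be protected with summable losses.
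2. Our constants are very poor, and $\delta_0$ in Theorems 1 and 2 is extremely small. What is the best constant $C$ in Theorem 1 as $\delta\to0$? Is the noise threshold of the grid the same as that of general DAGs of indegree two?
3. In Theorem 2, one logical instruction takes polynomially many layers. How small can this overhead be while the error exponent stays linear?
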